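# Normal, virtual diagonals for WAP(G)\*: a complete characterization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the locally compact groups $G$ for which the dual Banach algebra $\mathrm{WAP}(G)^*$ has a normal, virtual diagonal. This settles the closing problem of Runde's paper on Connes-amenability and injectivity of the predual bimodule, and disproves the answer he later conjectured. For Lie groups and almost connected groups the criterion becomes an explicit classification.

## 1. Introduction

### Known results

For a unital dual Banach algebra $\mathfrak A$ with predual $\mathfrak A_*$, consider:

- **(A)** $\mathfrak A$ is Connes-amenable.
- **(B)** $\mathfrak A$ has a normal, virtual diagonal.
- **(C)** $\mathfrak A_*$ is an injective $\mathfrak A$-bimodule.

Property (B) implies (A). Runde [R04] proved that (C) implies (B), that the measure algebra $M(G)$ satisfies (C) only for finite $G$, and that (A) is equivalent to the existence of a weaker "$\sigma$WC-virtual diagonal". Further characterizations of (A) appear in [Da, CSS], and the question in [R04] about Fourier–Stieltjes algebras was settled in [RU].

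The paper [R04] ends by asking when the weaker diagonal can be replaced by a normal one for $\mathrm{WAP}(G)^*$, the universal dual Banach algebra generated by $L^1(G)$. The best previous results that I know of are these.

- $\mathrm{WAP}(G)^*$ satisfies (A) if and only if $G$ is amenable [R04, Proposition 4.11].
- It fails (B) if $G$ is a non-compact SIN group [R06].
- It satisfies (B) if $G$ is amenable and *minimally weakly almost periodic*, that is, $\mathrm{WAP}(G)=\mathrm{AP}(G)+C_0(G)$ [R06, Proposition 4.3].

At the end of [R06], Runde conjectured that the last condition is also necessary.

### New results

Let $G^w$ be the weakly almost periodic compactification of $G$, so that $\mathrm{WAP}(G)^*=M(G^w)$. Let $E(G)$ be the set of idempotents of $G^w$, ordered by $e\le f$ if $ef=fe=e$. A semigroup $S$ is *regular* if $s\in sSs$ for all $s\in S$.

**Theorem A.** *Let $G$ be any locally compact group. Then $\mathrm{WAP}(G)^*$ has a normal, virtual diagonal if and only if the following three conditions hold.*

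- **(a)** *$G$ is amenable.*
- **(b)** *$G^w$ is regular.*
- **(c)** *There is a finite set $F\subset E(G)$ such that, for any two incomparable idempotents, some element of $F$ lies above exactly one of them.*

*In that case $G$ is $\sigma$-compact and has an open normal subgroup $H$ of finite index such that $H^w$ is a disjoint union of quotient groups of $H$. The norm of every normal, virtual diagonal is at least the size of every antichain in $E(G)$, and there is one of norm $1$ if and only if $E(G)$ is a chain.*

We also observe that $\mathrm{WAP}(G)^*$ satisfies (C) exactly when $G$ is finite (Corollary 5.2). Thus all three properties are determined for these algebras.

The next theorem covers all Lie groups, all almost connected groups and all SIN groups. A subscript $0$ on a group denotes its identity component.

**Theorem B.** *Suppose that $G/G_0$ has a compact open normal subgroup. Then $\mathrm{WAP}(G)^*$ has a normal, virtual diagonal if and only if $G$ has a compact normal subgroup $C$ with $G/C\cong N\rtimes K$, where:*

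1. *$N$ is a simply connected nilpotent Lie group and $K$ is a compact Lie group;*
2. *$K_0$ fixes no non-zero vector of the Lie algebra $\mathfrak n$ of $N$;*
3. *$\mathfrak n$ has only finitely many $K_0$-invariant ideals.*

For example, let $\mathbb T$ act on $\mathbb C^2$ by $z\cdot(v,w)=(z^mv,z^nw)$, with $m,n\ge1$. For $G=\mathbb C^2\rtimes\mathbb T$, property (B) holds exactly when $m\ne n$. In that case $G^w$ has four idempotents (Proposition 7.3).

A minimally weakly almost periodic group has at most two idempotents. Indeed, $\mathrm{AP}(G)$ then separates the points of $G^w\setminus G$, while all idempotents have the same image in the Bohr compactification. So **Runde's conjecture is false**, even for connected solvable Lie groups.

In general, (c) cannot be replaced by finiteness of $E(G)$, nor by a bound on its antichains.

**Theorem C.** *There are second countable, totally disconnected, amenable locally compact groups $G_1,G_2$, with $G_1^w$ and $G_2^w$ regular, such that:*

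1. *$E(G_1)$ is infinite, and $\mathrm{WAP}(G_1)^*$ has a normal, virtual diagonal of norm $1$;*
2. *antichains in $E(G_2)$ have at most two elements, but $\mathrm{WAP}(G_2)^*$ has no normal, virtual diagonal.*

## 2. Preliminaries

Write $S=G^w$ and $E=E(G)$. Bars denote closure in $S$. The monoid $S$ is compact with separately continuous multiplication, $G$ is a dense open subgroup, $S\setminus G$ is an ideal if non-empty, and $C(S)=\mathrm{WAP}(G)$. See [BJM, Ru] for background.

We use the following standard theorems.

- **Grothendieck** [Gr]. For compact $X$, bounded pointwise compact subsets of $C(X)$ are weakly compact. A bounded continuous function $\varphi$ on $G$ is weakly almost periodic if and only if, for all sequences $(x_i),(y_j)$, the two iterated limits of $\varphi(x_iy_j)$ agree whenever both exist.
- **Ellis–Lawson** [Ru, II.4]. In a compact semitopological monoid, multiplication is jointly continuous at $(x,y)$ if $x$ or $y$ is a unit, and the units form a topological group. In particular, $G$ acts norm-continuously on $C(S)$ on both sides.
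- **Namioka** [Na]. A non-empty relatively weakly compact subset of a Banach space has non-empty relatively weakly open subsets of arbitrarily small diameter.
- **Rosenthal** [Ro]. If a compact space $X$ satisfies the countable chain condition, weakly compact subsets of $C(X)$ are separable.
- **Borsuk–Dugundji** [Du]. If $R\neq\emptyset$ is closed in a compact metrizable space $X$, there is a linear extension operator $C(R)\to C(X)$ of norm $1$.

Let $SC(S)$ be the commutative $C^*$-algebra of bounded, separately continuous functions on $S\times S$. It is identified with the space of separately weak\*-continuous bilinear forms on $M(S)$; see [R06, Section 3]. The module actions are
$$(f\cdot\mu)(x,y)=\int f(sx,y)\,d\mu(s),\qquad(\mu\cdot f)(x,y)=\int f(x,ys)\,d\mu(s).$$
A normal, virtual diagonal, called a *diagonal* from now on, is thus a functional $\mathbf M\in SC(S)^*$ such that
$$\mathbf M(f\cdot\mu)=\mathbf M(\mu\cdot f),\qquad\mathbf M(\varphi(xy))=\varphi(1)\tag{1}$$
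for all $f\in SC(S)$, $\mu\in M(S)$ and $\varphi\in C(S)$. The letters $x,y$ inside $\mathbf M(\cdot)$ denote the two variables.

The first identity says that $\mathbf M$ *commutes with* $\mu$, that is, $\mu\cdot\mathbf M=\mathbf M\cdot\mu$. The measures commuting with a given functional form a norm-closed subalgebra of $M(S)$.

Inversion on $G$ extends to a continuous involution $x\mapsto x^*$ of $S$ with $(xy)^*=y^*x^*$. The next lemma is known; compare [BIT, Fact 2.12].

**Lemma 2.1.** *Every $e\in E$ satisfies $e^*=e$. For $e,f\in E$, the conditions $e\le f$, $e\in fS$ and $e\in Sf$ are equivalent. If $S$ is regular, then each principal one-sided ideal has a unique idempotent generator, and idempotents commute.*

*Proof.* Put $R_x\varphi(z)=\varphi(zx)$. Fix $\varphi\in C(S)$, let $\psi=R_e\varphi$, and take a net $g_i\to e$ from $G$. Then $R_{g_i}\psi\to\psi$ weakly. By Namioka's theorem and homogeneity, the weak and norm topologies agree on the orbit $R_G\psi$. Hence
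$$\|R_{g_i^{-1}}\psi-\psi\|=\|\psi-R_{g_i}\psi\|\to0.$$
Evaluating at $1$ gives $\varphi(e^*e)=\varphi(e)$. So $e=e^*e$ is self-adjoint.

Consequently $fe=e$ if and only if $ef=e$. This gives the equivalences and the uniqueness of idempotent generators. Regularity gives their existence, and commutativity follows from [Hw, Theorem 5.1.1]. ∎

**Lemma 2.2.** *Let $G$ be $\sigma$-compact. Any countable family of functions in $C(S)$ and $SC(S)$ factors through a continuous homomorphism $q$ of $S$ onto a compact metrizable semitopological monoid. In particular, every $f\in SC(S)$ is Borel.*

*Proof.* Haar measure on $G$ is $\sigma$-finite, so $S$ satisfies the countable chain condition. For $f\in SC(S)$, the sets $\{f(x,\cdot):x\in S\}$ and $\{f(\cdot,y):y\in S\}$ are weakly compact, hence separable.

These sections and the given members of $C(S)$ therefore lie in a separable closed subspace $X$ invariant under left and right translation by $G$. Being weakly closed, $X$ is also invariant under translation by $S$. Identifying the points that $X$ does not separate gives $q$. Finally, separately continuous functions on a product of two compact metric spaces are Borel. ∎

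**Lemma 2.3.** *Regularity of $G^w$, and existence of a diagonal, each pass to quotients of $G$ by closed normal subgroups and to open subgroups. Existence of a diagonal also passes from an open normal subgroup of finite index to $G$.*

*Proof.* For quotients, use the canonical surjection $q_N:G^w\to(G/N)^w$ and the functional $f\mapsto\mathbf M(f\circ(q_N\times q_N))$.

Let $H$ be an open subgroup and extend $\varphi\in\mathrm{WAP}(H)$ by zero. If an iterated limit of $\varphi(x_iy_j)$ is non-zero, then eventually $x_i\in Hg$ and $y_j\in g^{-1}H$ for a single $g$. So the extension is in $\mathrm{WAP}(G)$. Hence $\overline H\cong H^w$ is open and closed in $S$. By separate continuity,
$$sxt\in\overline H\iff x\in\overline H\qquad(s,t\in\overline H,\ x\in S).\tag{2}$$
Thus regularity passes to $\overline H$.

Write $G=\bigsqcup_{g\in T}Hg$. Extend $f\in SC(\overline H)$ by zero and put
$$\tilde f(x,y)=\sum_{g\in T}f(xg^{-1},gy).$$
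When either variable is fixed, at most one $g$ contributes, so $\tilde f\in SC(S)$. By (2), $f\mapsto\tilde f$ is an $M(\overline H)$-bimodule map.

If $xy\in\overline H$, then $gy\in\overline H$ for some $g\in T$, because $\overline H$ is open and $G$ is dense. Then $xg^{-1}\in\overline H$ by (2). So the function $\varphi(xy)$ on $\overline H\times\overline H$ is sent to the function $\varphi(xy)$ on $S\times S$. Therefore $f\mapsto\mathbf M(\tilde f)$ is a diagonal for $H$.

Finally, let $H$ be open and normal of finite index. Regard a diagonal $\mathbf M_H$ for $H$ as a functional on $SC(S)$ by restriction. The functional $\delta_g\cdot\mathbf M_H\cdot\delta_{g^{-1}}$ depends only on $gH$ and commutes with $M(\overline H)$. Its average over $G/H$ also commutes with every $\delta_g$, $g\in G$, and is a diagonal for $G$. ∎

## 3. The structure of regular compactifications

The first lemma adapts the classical construction of weakly almost periodic functions from sparse sets; compare [Ch].

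**Lemma 3.1.** *Let $G$ be $\sigma$-compact, $U$ a compact open subgroup, and $k\ge1$. Suppose that infinitely many double cosets $UtU$ contain at most $k$ left cosets and at most $k$ right cosets of $U$. Then $S$ is not regular.*

*Proof.* Let $K_n\ni1$ be symmetric compact sets increasing to $G$. Choose such double cosets $T_n=Ut_nU$, with $T_n$ disjoint from $K_n(T_1\cup\dots\cup T_{n-1})K_n$. Let $\varphi$ be the indicator function of $T=\bigcup T_n$. It is $U$-bi-invariant, hence continuous.

If $Ux_0,\dots,Ux_k$ are distinct, the set $\{y:x_iy\in T\text{ for all }i\}$ is relatively compact. Indeed, if $y$ is in this set and $x_0y\in T_n$, with $n$ so large that all $x_ix_0^{-1}$ lie in $K_n$, then all $x_iy$ lie in $T_n$. So $T_n$ contains $k+1$ distinct cosets $Ux_iy$, which is impossible. The symmetric statement also holds.

Consequently, if the cosets $Ux_i$ are distinct and the cosets $y_jU$ are distinct, both iterated limits of $\varphi(x_iy_j)$ along a free ultrafilter vanish. If either sequence of cosets is constant, the iterated limits agree trivially. Passing to subsequences, we conclude that $\varphi\in\mathrm{WAP}(G)$.

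Let $s$ be the limit of $(t_n)$ along a free ultrafilter. Then $\varphi(s)=1$, while $\varphi(sgs)=\lim_n\lim_m\varphi(t_ngt_m)=0$ for $g\in G$. So $\varphi$ vanishes on $sSs$, and $s\notin sSs$. ∎

**Corollary 3.2.** *If $G$ is not $\sigma$-compact, it has a $\sigma$-compact open subgroup $H$ with $H^w$ not regular. In particular, if $G^w$ is regular, then $G$ is $\sigma$-compact.*

*Proof.* The group $G/G_0$ is not $\sigma$-compact, so a compact open subgroup $U$ of it has uncountably many double cosets. For some $k$, infinitely many of these satisfy the bound in Lemma 3.1. A countably infinite family of them generates a $\sigma$-compact open subgroup of $G/G_0$. Take its preimage in $G$ and apply Lemmas 3.1 and 2.3. ∎

The following is the main structural step. Its proof borrows from the Birkhoff–Kakutani construction of metrics and from the proof that $\ell^p$-sums of stable spaces are stable [KM].

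**Theorem 3.3.** *Suppose that $S$ is regular, and let $b\in E$ be central. Then $bG$ is open in $bS$ and is its group of units. If $N_b=\{g\in G:gb=b\}$, then $bG\cong G/N_b$ as topological groups, and $b\in\overline{N_b}$.*

*Proof.* The group $G$ is $\sigma$-compact by Corollary 3.2. By Ellis–Lawson, $bG$ is a topological group. It is dense in $bS$.

**Step 1.** *Given a compact set $K\subset G$, a point $a\in bS\setminus bG$ and $\varepsilon>0$, there is a continuous $d:bS\to[0,1]$ which is $0$ near $bK\cup\{b\}$, is $1$ near $a$, and satisfies*
$$|d(xy)-d(x)|\le d(y)+\varepsilon,\qquad|d(xy)-d(y)|\le d(x)+\varepsilon\qquad(x,y\in bS).\tag{3}$$

We may assume $1\in K=K^{-1}$. Choose an integer $m\ge2/\varepsilon$. Using compactness and continuity of multiplication on $bG$, choose open sets $V_m,V_{m-1},\dots,V_0$ of $bS$, in this order, with
$$bK^{2^j}\subset V_j,\qquad a\notin\overline{V_m},\qquad\overline{V_j}\subset V_{j+1},\qquad(V_j\cap bG)^2\subset V_{j+1}.$$
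Take continuous functions $u_j:bS\to[0,1]$ equal to $0$ on $V_{j-1}$ and to $1$ off $V_j$. Put $u=\frac1m\sum_{j=1}^mu_j$.

Let $r(x)$ be the least $j$ with $x\in V_j$, or $m+1$ if there is none. Then $r(x)-1\le mu(x)\le r(x)$. For $x,y\in bG$ we have $r(xy)\le\max(r(x),r(y))+1$, and hence
$$u(xy)\le\max(u(x),u(y))+\varepsilon.$$
The function $d(x)=\max(u(x),u(x^*))$ satisfies the same inequality and is invariant under inversion on $bG$. This gives (3) on $bG$. Separate continuity extends (3) to $bS$, one variable at a time.

**Step 2.** Suppose that $bG$ is not open in $bS$. By homogeneity, every neighbourhood of $b$ meets $bS\setminus bG$. Let $K_n$ be compact sets whose interiors increase to $G$.

We construct functions $d_n$ and points $g_n\in G$ inductively. Let $O$ be an open neighbourhood of $b$ in $bS$ on which $d_1,\dots,d_{n-1}$ vanish, and choose $a\in O\setminus bG$. Obtain $d_n$ from Step 1, applied to $K_n\cup\{g_1,\dots,g_{n-1}\}$, $a$ and $2^{-n}$. By density, choose $g_n$ with $bg_n\in O$ and $d_n(bg_n)=1$.

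Regard $d_n$ as a function on $S$ through $x\mapsto bx$. Then $d_n$ satisfies (3) on $S$ with $\varepsilon=2^{-n}$. Moreover $d_n(g_n)=1$, and $d_n(g_m)=0$ for $m\ne n$. Define $[0,\infty]$-valued functions on $S$ by
$$D=\sum_{n\ge1}d_n,\qquad D_N=\sum_{n>N}d_n.$$
On $G$ these sums are locally finite. So $\varphi=\exp(-D)|_G$ is bounded and continuous.

**Step 3.** *The function $\varphi$ is weakly almost periodic.*

Let $(x_i),(y_j)$ be sequences in $G$, and take limits in $i$ and $j$ along a free ultrafilter. By (3),
$$D(x_iy_j)\ge|D(x_i)-D(y_j)|-1.$$
So if $\lim D(x_i)$ or $\lim D(y_j)$ is infinite, both iterated limits of $D(x_iy_j)$ are infinite.

Otherwise let $x=\lim x_i$ and $y=\lim y_j$ in $S$. By lower semicontinuity, $D(x)$ and $D(y)$ are finite. Put
$$\alpha=\lim_N\lim_iD_N(x_i),\qquad\beta=\lim_N\lim_jD_N(y_j).$$
If $z\in S$ and $D(z)<\infty$, then (3) gives
$$|D_N(zy_j)-D_N(y_j)|\le D_N(z)+2^{-N},$$
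and the right side tends to $0$ as $N\to\infty$. Since $d_1+\dots+d_N$ is continuous, it follows that $\lim_jD(zy_j)=D(zy)+\beta$. Likewise $\lim_iD(x_iz)=D(xz)+\alpha$. Both iterated limits of $D(x_iy_j)$ therefore equal $D(xy)+\alpha+\beta$.

**Step 4.** Extend $\varphi$ continuously to $S$, and let $s=\lim g_n$ along a free ultrafilter. Then $\varphi(s)=\exp(-1)$. For fixed $g\in G$ and large distinct $n,m$, inequality (3) gives
$$d_n(g_ngg_m)\ge1-2^{1-n},\qquad d_m(g_ngg_m)\ge1-2^{1-m}.$$
Thus $\varphi(sgs)\le\exp(-2)$. By density, $\varphi\le\exp(-2)$ on $sSs$, contradicting $s\in sSs$. So $bG$ is open in $bS$.

**Step 5.** An open dense subgroup of a topological group is the whole group, so $bG$ is the group of units of $bS$. It is locally compact and $G$ is $\sigma$-compact, so $g\mapsto bg$ is an open map onto $bG$.

Let $h_i\to b$ with $h_i\in G$. Then $bh_i\to b$. By openness, after passing to a subnet there are $v_i\to1$ in $G$ with $bv_i=bh_i$. Then $v_i^{-1}h_i\in N_b$, and $v_i^{-1}h_i\to b$ by joint continuity. ∎

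For $e\in E$, put $U_e=\{z\in S:e\in zS\}$.

**Proposition 3.4.** *Suppose that $S$ is regular and $E$ has no infinite antichain. Then:*

1. *every $e\in E$ has finitely many $G$-conjugates, and $U_e$ is open;*
2. *$S=\bigsqcup_{e\in E}eG$, and $U_a=\bigcup_{e\ge a}eG$ for $a\in E$;*
3. *every non-empty subset of $E$ has a maximal element;*
4. *every $\mu\in M(S)$ is carried by countably many of the sets $eG$.*

*If $H$ is an open normal subgroup of finite index centralizing $e$, then $eH$ is open in $eS$ and*
$$\{z\in S:ez\in eH\}=U_e\cap\overline H.\tag{4}$$

*Proof.* First suppose that $e$ has finitely many conjugates. Its centralizer is closed and of finite index, so a subgroup $H$ as in the statement exists. The set $\overline H$ is the preimage of the identity under the homomorphism $S\to G/H$. In particular it contains $E$.

By Theorem 3.3 applied to $H$, the group $eH$ is open in $e\overline H=eS\cap\overline H$, hence in $eS$. Its complement in $e\overline H$ is closed and invariant under multiplication by $H$. It is therefore invariant under multiplication by $\overline H$.

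If $z\in\overline H$ and $e=zw$, then $w\in\overline H$ and $e=(ez)w$, so $ez\in eH$. Conversely, if $ez=eh$ with $h\in H$, then $z\in\overline H$ and $e=zeh^{-1}$. This proves (4). Since $S=\overline HG$, it follows that $U_e=(U_e\cap\overline H)G$ is open and that $\{z:zS=eS\}=eG$.

Next, every non-empty chain in $E$ has an idempotent upper bound in its closure. Indeed, a cluster point $b$ of the chain, viewed as an increasing net, satisfies $be=e$ for every member $e$. Hence $b^2=b$, and $b\ge e$ by Lemma 2.1.

Now let $e\in E$ be arbitrary, and let $X$ be the closure of its conjugacy class. By Zorn's lemma, $X\cap E$ has a maximal element $b$. The conjugates of $b$ are also maximal, so they form an antichain and are finite in number. Hence $U_b$ is an open neighbourhood of $b$ and contains a conjugate $e'$ of $e$. Then $b\le e'$, so $b=e'$. This proves 1, and 2 follows with Lemma 2.1.

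If $e_1\le e_2\le\cdots$, take an idempotent upper bound $b$ in the closure of the sequence. The open set $U_b$ contains some $e_n$, so $e_n=b$. This proves 3.

For 4, assume $\mu\ge0$. The sets $eG$ are $\sigma$-compact, and only countably many have positive measure. Remove the restrictions of $\mu$ to those sets, and suppose that the remainder $\mu'$ is non-zero. Choose $e$ maximal such that $eG$ meets $\operatorname{supp}\mu'$. Then $U_e\cap\operatorname{supp}\mu'$ is a non-empty relatively open subset of the support, contained in $eG$. So $\mu'(eG)>0$, a contradiction. ∎

## 4. Necessity in Theorem A

Let $\mathbf M$ be a diagonal. Then $\mathrm{WAP}(G)^*$ is Connes-amenable, so (a) holds by [R04, Proposition 4.11].

The next proof adapts classical arguments on complemented ideals of amenable algebras [CL] and on amenable semigroup algebras [DP]. A related bound on idempotents, for Fourier–Stieltjes algebras, appears in [Sp].

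**Proposition 4.1.** *The group $G$ is $\sigma$-compact, $S$ is regular, and every antichain in $E$ has at most $\|\mathbf M\|$ elements.*

*Proof.* First assume that $G$ is $\sigma$-compact. Let $q:S\to T$ be a metrizable quotient monoid, and push $\mathbf M$ forward to $SC(T)$. Let $R$ be a closed right ideal of $T$, and let $\Lambda:C(R)\to C(T)$ be an extension operator of norm $1$.

For $\varphi\in C(R)$ and $y\in T$, define $\varphi_y\in C(R)$ by $\varphi_y(r)=\varphi(ry)$. The map $y\mapsto\varphi_y$ is weakly continuous by Grothendieck's theorem. Hence
$$f_\varphi(x,y)=(\Lambda\varphi_y)(x)$$
is separately continuous. Define $u\in M(R)$ by $u(\varphi)=\mathbf M(f_\varphi)$. Then $\|u\|\le\|\mathbf M\|$, and for $r\in R$,
$$u(\varphi_r)=\mathbf M(f_\varphi(x,yr))=\mathbf M(f_\varphi(rx,y))=\mathbf M(\varphi(rxy))=\varphi(r).$$
So the image of $u$ under $x\mapsto xr$ is $\delta_r$. In particular,
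$$u(\{x\in R:xr=r\})=1\qquad(r\in R).\tag{5}$$

Taking $R=rT$ shows that $r\in rTr$. If some $s\in S$ lay outside the compact set $sSs$, Lemma 2.2 would give a metrizable quotient with $q(s)\notin q(s)Tq(s)$. So $S$ is regular.

Let $e_1,\dots,e_n$ be an antichain. By Lemmas 2.1 and 2.2, choose $q$ so that $r_i=q(e_i)$ satisfies $r_i\notin r_jT$ for $i\ne j$. Put $R=\bigcup r_jT$. The set $\{x\in R:xr_i=r_i\}$ misses $r_jT$ for every $j\ne i$. These $n$ sets are therefore disjoint, and (5) gives $n\le\|u\|\le\|\mathbf M\|$.

For general $G$, Lemma 2.3 now shows that $H^w$ is regular for every $\sigma$-compact open subgroup $H$. So $G$ is $\sigma$-compact by Corollary 3.2. ∎

Let $|\mathbf M|$ be the absolute value of $\mathbf M$ on the commutative $C^*$-algebra $SC(S)$. Define a positive Radon measure $\lambda$ on $S$ by
$$\int\varphi\,d\lambda=|\mathbf M|(\varphi(xy))\qquad(\varphi\in C(S)).$$

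**Proposition 4.2.** *If $a,b\in E$ are incomparable, then $\lambda(U_a\mathbin\triangle U_b)\ge1$.*

*Proof.* By Proposition 3.4, choose an open normal subgroup $H$ of finite index centralizing $a$ and $b$. Let $K_a\subset U_a\cap\overline H$ and $K_b\subset U_b\cap\overline H$ be compact sets containing $1$.

By (4), $aK_a\subset aH=Ha$. This set misses $Sb$, because $a\not\le b$. So there is a continuous $\alpha:S\to[0,1]$ equal to $1$ on $aK_a$ and to $0$ on the closed set $Sb\cup(aS\setminus aH)$. Choose $\beta$ in the same way, with $a$ and $b$ interchanged.

Let $q$ be a metrizable quotient through which $\alpha$ and $\beta$ factor. Put
$$\rho_a(y)=\operatorname{dist}(q(y),q(Sa)),\qquad\rho_b(y)=\operatorname{dist}(q(y),q(Sb)).$$
Let $L=\{\rho_a=\rho_b=0\}$. Define $\theta=\rho_a/(\rho_a+\rho_b)$ off $L$, and $\theta=0$ on $L$. For $y\in L$ we have $\alpha(xy)=\beta(xy)=0$ for all $x$. Since $\theta$ is bounded and continuous off $L$, the functions
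$$f(x,y)=\alpha(xy)\theta(y),\qquad h(x,y)=\beta(xy)(1-\theta(y))$$
belong to $SC(S)$.

We have $f(x,ya)=0$ and $h(x,yb)=0$ identically. By (1), $\mathbf M(f(ax,y))=\mathbf M(h(bx,y))=0$. Therefore
$$\begin{aligned}1=\alpha(a)&=\mathbf M\big(\alpha(axy)-f(ax,y)-h(bx,y)\big)\\&=\mathbf M\big((\alpha(axy)-\beta(bxy))(1-\theta(y))\big)\\&\le\int|\alpha(az)-\beta(bz)|\,d\lambda(z).\end{aligned}$$
By (4), the function $z\mapsto\alpha(az)$ is $1$ on $K_a$ and $0$ off $U_a\cap\overline H$. The analogous statement holds for $\beta$. Letting $K_a$ and $K_b$ exhaust these sets in measure gives $1\le\lambda((U_a\mathbin\triangle U_b)\cap\overline H)$. ∎

By Proposition 3.4(4), there is a finite $F\subset E$ with $\lambda(S\setminus FG)<1$. If $a,b$ are incomparable, then $U_a\mathbin\triangle U_b$ must meet $fG$ for some $f\in F$. By Proposition 3.4(2), this $f$ lies above exactly one of $a,b$. This proves (c), and with it necessity.

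## 5. Sufficiency in Theorem A

Assume (a), (b) and (c). Then $G$ is $\sigma$-compact. Antichains in $E$ have at most $2^{|F|}$ elements, so Proposition 3.4 applies. Let $H$ be an open normal subgroup of finite index centralizing $F$.

For $h\in H$ and $e\in E$, the idempotents $e$ and $heh^{-1}$ lie below the same members of $F$, so they are comparable. They are in fact equal, since otherwise $e$ would have infinitely many conjugates. Thus $E$ is central in $\overline H$, and $H^w=\bigsqcup_{e\in E}eH$. By Theorem 3.3, each $eH$ is a quotient group of $H$. This is the structure claimed in Theorem A.

By Lemma 2.3 we may replace $G$ by $H$. So **assume that all idempotents are central**.

The next lemma uses Reiter's condition, as in Runde's construction for $M(G)$ [R03]. The additional step is to translate the Reiter measures so as to handle a whole chain of idempotents.

**Lemma 5.1.** *For every chain $\mathcal C\subset E$ there is $\mathbf M_{\mathcal C}\in SC(S)^*$ of norm $1$ which commutes with $M(G)$ and with all $\delta_e$, $e\in\mathcal C$, and satisfies $\mathbf M_{\mathcal C}(\varphi(xy))=\varphi(1)$ for all $\varphi\in C(S)$.*

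*Proof.* For a probability measure $\nu\in M(G)$, put
$$\mathbf M_\nu(f)=\int f(g,g^{-1})\,d\nu(g).$$
This is defined by Lemma 2.2, has norm $1$, and sends $\varphi(xy)$ to $\varphi(1)$. The function $g\mapsto f(sg,g^{-1})$ is the left translate by $s\in G$ of $g\mapsto f(g,g^{-1}s)$. So Fubini's theorem gives, for $\mu\in M(G)$,
$$|\mathbf M_\nu(f\cdot\mu-\mu\cdot f)|\le\|f\|\int\|\delta_s*\nu-\nu\|\,d|\mu|(s).\tag{6}$$
By Reiter's condition, the integrand can be made uniformly small on any given compact set. It is unchanged if $\nu$ is replaced by $\nu*\delta_w$ with $w\in G$.

Fix $\nu$, a finite set $\Phi\subset SC(S)$, and elements $e_1>\dots>e_n$ of $\mathcal C$. We claim that
$$\inf_{w\in G}\ \sum_{f\in\Phi}\sum_{i=1}^n\int\big|f(e_igw,w^{-1}g^{-1})-f(gw,w^{-1}g^{-1}e_i)\big|\,d\nu(g)=0.\tag{7}$$

Let $q$ be a metrizable quotient through which $\Phi$ factors. The groups $N_i=N_{e_i}$ increase with $i$. By Theorem 3.3 and Lemma 2.1, there is a *sequence* of elements $w_i\in N_i$ along which both $q(w_i)$ and $q(w_i^{-1})$ tend to $q(e_i)$.

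Put $w=w_n\cdots w_1$. Take the limit first in $w_1$, then in $w_2$, and so on. With $v=gw_n\cdots w_{i+1}$, the $i$-th difference in (7) is
$$f(e_iv,\ w_1^{-1}\cdots w_i^{-1}v^{-1})-f(vw_i\cdots w_1,\ v^{-1}e_i).$$
In each term, $w_1,\dots,w_i$ occur in only one variable. By separate continuity, and since $e_1\cdots e_i=e_i$, the first $i$ limits exist and yield
$$f(e_iv,e_iv^{-1})-f(ve_i,v^{-1}e_i)=0.$$
Dominated convergence applies at each stage. So the iterated limit of the sum in (7) is $0$, which proves the claim.

By (6) and (7), there is a net of probability measures $\nu$ along which $\mathbf M_\nu(f\cdot\mu-\mu\cdot f)\to0$ for every $f\in SC(S)$ and every $\mu\in M(G)\cup\{\delta_e:e\in\mathcal C\}$. Take a weak\* cluster point. ∎

Enlarge $F$ so that it contains $1$ and is closed under products. It remains finite and still satisfies (c). For $f\in F$, put
$$p_f=\delta_f\prod_{f'\in F,\ f'<f}(\delta_1-\delta_{f'}).$$
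The characters $\chi_c$ of the semilattice algebra $\mathbb CF$ are indexed by $c\in F$: the value $\chi_c(\delta_f)$ is $1$ if $f\ge c$ and $0$ otherwise. They separate points, and $\chi_c(p_f)$ is $1$ for $c=f$ and $0$ otherwise. So the $p_f$ are central idempotents of $M(S)$ with sum $\delta_1$.

Let $\mathcal C_f$ be the set of $e\in E$ for which $f$ is the least element of $F$ above $e$. By (c), it is a chain. Define
$$\mathbf M=\sum_{f\in F}p_f\cdot\mathbf M_{\mathcal C_f}\cdot p_f.$$
This functional commutes with $M(G)$, and $\mathbf M(\varphi(xy))=\sum_f\langle\varphi,p_f^2\rangle=\varphi(1)$.

Let $e\in E$ and $f\in F$. We have $p_f\delta_e=p_f\delta_{fe}$. If $fe\le f'$ for some $f'<f$ in $F$, this product is zero. Otherwise $fe\in\mathcal C_f$, because $F$ is closed under products. In either case the summand indexed by $f$ commutes with $\delta_e$. So $\mathbf M$ commutes with every $\delta_e$.

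Since $G$ is $\sigma$-compact, every measure carried by $eG$ has the form $\delta_e*\mu$ with $\mu\in M(G)$. By Proposition 3.4(4), such measures span a norm-dense subspace of $M(S)$. Hence $\mathbf M$ is a diagonal.

If $E$ is a chain, we may take $F=\{1\}$ and $H=G$ from the start, and then $\|\mathbf M\|=1$. Together with Proposition 4.1, this completes the proof of Theorem A. ∎

**Corollary 5.2.** *$\mathrm{WAP}(G)$ is an injective $\mathrm{WAP}(G)^*$-bimodule if and only if $G$ is finite.*

*Proof.* Injectivity gives a diagonal [R04, Proposition 2.1], so Proposition 3.4 applies. The maximal elements $a$ of $E\setminus\{1\}$ form a finite conjugation-invariant set, and $S\setminus G=\bigcup_a aS$. Hence $p=\prod_a(\delta_1-\delta_a)$ is a central idempotent with $(\delta_1-p)M(S)=M(S\setminus G)$.

It follows that $C_0(G)=p\cdot\mathrm{WAP}(G)$ is a direct summand of an injective bimodule. So it is injective over $M(S)$, and hence over the quotient $M(G)$. By [R04, Theorem 2.5], $G$ is finite. The converse is part of the same theorem. ∎

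## 6. Totally disconnected examples

Let $N$ be a closed normal subgroup of $G$, and let $q_N:S\to(G/N)^w$ be the canonical map. We say that $N$ *fixes* $s$ if $ns=s$ for all $n\in N$.

Suppose that $N$ fixes some $s\in\overline N$. Then $\overline Ns=\{s\}$, so $s$ is idempotent. By Lemma 2.1 it is a two-sided zero of $\overline N$. It is therefore unique and invariant under conjugation, hence central in $S$. We denote it by $e_N$ when it exists.

Since $q_N(e_N)=1$, the stabilizer of $e_N$ in $G$ is exactly $N$. Consequently $e_N\le e_{N'}$ if and only if $N\supset N'$.

**Lemma 6.1.** *The map $q_N$ is injective on the set of points fixed by $N$. If $N$ fixes $s$ and $q_N(s)\in G/N$, then $e_N$ exists and $s\in Ge_N$.*

*Proof.* Let $\varphi\in C(S)$. By the Ryll-Nardzewski fixed point theorem, the closed convex hull of $\{\varphi(n\,\cdot):n\in N\}$ contains an $N$-invariant function. This function factors through $q_N$ and agrees with $\varphi$ at every point fixed by $N$. Injectivity follows.

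For the second assertion, translate so that $q_N(s)=1$. If $g_i\to s$, then $g_iN\to N$ in $G/N$. Along a subnet, $g_i=u_in_i$ with $u_i\to1$ and $n_i\in N$. Then $n_i\to s$, so $s\in\overline N$ and $s=e_N$. ∎

Let $P$ be a non-empty countable poset with no infinite antichain and no infinite descending chain. Choose $c:\mathbb N\to P$ with all fibres infinite. Let $V$ be the discrete $\mathbb F_2$-vector space with basis $(v_j)_{j\in\mathbb N}$. Let $K$ consist of the linear maps $k$ with
$$kv_j\in v_j+\operatorname{span}\{v_l:l<j,\ c(l)\le c(j)\}\qquad(j\in\mathbb N).$$
With pointwise convergence, $K$ is a profinite group acting continuously on $V$. The group $G_P=V\rtimes K$ is second countable, totally disconnected and amenable. For each down-set $D\subset P$, the subgroup $V_D=\operatorname{span}\{v_j:c(j)\in D\}$ is normal.

**Proposition 6.2.** *We have $G_P^w=\bigsqcup_DG_Pe_{V_D}$, where $D$ runs over all down-sets of $P$. Thus $G_P^w$ is regular, and $E(G_P)$ is anti-isomorphic to the lattice of down-sets.*

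*Proof.* We first make an observation. Suppose that $x_i\in V$, that $x_i\to s$, and that $x_i$ has a non-zero coordinate at an index $j_i\to\infty$ with $c(j_i)\ge p$. Then $v_ls=s$ whenever $c(l)\le p$.

To see this, for large $i$ let $k_i\in K$ send $v_{j_i}$ to $v_{j_i}+v_l$ and fix the other basis vectors. Then $k_i\to1$ and $k_ix_ik_i^{-1}=v_l+x_i$. Joint continuity gives $s=v_ls$.

Given a down-set $D$, choose a sequence $x_i\in V_D$ such that, for each $p\in D$ and all large $i$, the support of $x_i$ contains an index $j\ge i$ with $c(j)=p$. By the observation, $V_D$ fixes every cluster point. So $e_{V_D}$ exists.

Since $K$ is compact, $G_P^w=K\overline V$. Let $s=\lim x_i$ for a net in $V$, and let $D$ be the largest down-set such that $V_D$ fixes $s$. Suppose that $q_{V_D}(s)\notin G_P/V_D$. Then $x_i$ has a non-zero coordinate at an index $j_i\to\infty$ with $c(j_i)\notin D$.

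Every element of $P\setminus D$ lies above one of its finitely many minimal elements. So along a subnet, $c(j_i)\ge p$ for a fixed $p\notin D$. The observation now contradicts the maximality of $D$. By Lemma 6.1, $s\in G_Pe_{V_D}$. ∎

*Proof of Theorem C.* For $G_1$, take $P=\mathbb N$. Then $E(G_1)$ is an infinite chain, and Theorem A gives a diagonal of norm $1$.

For $G_2$, take $P=\mathbb N\times\{0,1\}$, with $(m,i)<(n,j)$ exactly when $m<n$. The only incomparable pairs of down-sets are $D_{n,0},D_{n,1}$, where $D_{n,i}$ is generated by $(n,i)$. A down-set contained in exactly one of these two must equal it. So no finite set satisfies (c). ∎

## 7. Lie groups

**Lemma 7.1.** *If $C$ is a compact normal subgroup of $G$ and $G/C$ satisfies (a)–(c), then so does $G$.*

*Proof.* Amenability is clear. Averaging functions over $C$ shows that the fibres of $q_C$ are the sets $Cs=sC$. If $q_C(s)=q_C(sts)$, then $s\in Csts=sCts\subset sSs$. So $S$ is regular.

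If $e,f\in E$ and $q_C(e)\le q_C(f)$, then $e\in feC\subset fS$, so $e\le f$. The fibre over an idempotent is a compact semitopological semigroup and so contains an idempotent. Thus $q_C:E(G)\to E(G/C)$ is an order isomorphism. ∎

**Lemma 7.2.** *A connected Lie group $G$ with $G^w$ regular has no closed central subgroup $Z\cong\mathbb R$.*

*Proof.* Otherwise $\overline Z$ is a compact central subsemigroup. Its minimal ideal is a compact topological group $B$, with identity $b$ say. By Theorem 3.3, $B\subset bG\cong G/N_b$. So $B$ is metrizable and has only countably many characters.

For a non-trivial character $\chi$ of $Z$, the map $q_{\ker\chi}$ sends $\overline Z$ onto the circle $Z/\ker\chi$. So $\chi$ extends to a continuous homomorphism $\overline Z\to\mathbb T$. Since $\chi(bz)=\chi(z)$, these extensions restrict to uncountably many distinct characters of $B$, a contradiction. ∎

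The following description is essentially due to Ruppert and Mayer [Ru, Ma]. We include a proof, based on Mautner's argument.

**Proposition 7.3.** *Let $G=N\rtimes K$, where $N$ is a simply connected nilpotent Lie group, and $K$ is a compact connected Lie group fixing no non-zero vector of $\mathfrak n$. Let $\mathcal V$ be the set of subgroups $\exp\mathfrak v$, where $\mathfrak v$ is a $K$-invariant ideal of $\mathfrak n$. Then $G^w=\bigsqcup_{V\in\mathcal V}Ge_V$.*

*Proof.* We first show that each $s\in S\setminus G$ is fixed by a non-trivial member of $\mathcal V$. Let $\mathfrak g$ be the Lie algebra of $G$, and $\mathfrak h$ that of $\{n\in N:ns=s\}$.

The map $X\mapsto\operatorname{ad}_{\mathfrak g}X$ is injective on $\mathfrak n$, by the assumption on $K$. For $X\in\mathfrak n$, nilpotency makes $\operatorname{ad}X$ a fixed polynomial in $\operatorname{Ad}(\exp X)$. Hence $\|\operatorname{Ad}g\|\to\infty$ as $g\to\infty$.

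Let $g_i\to s$. Along a subnet there are $X_i\to0$ in $\mathfrak g$ with $\operatorname{Ad}(g_i)X_i\to Y\ne0$. Since $\operatorname{Ad}G$ is bounded on $\mathfrak g/\mathfrak n$, we have $Y\in\mathfrak n$. Passing to the limit in
$$\exp(t\operatorname{Ad}(g_i)X_i)\,g_i=g_i\exp(tX_i)$$
gives $\exp(tY)s=s$. So $\mathfrak h\ne0$.

Now let $Y\in\mathfrak h$ and $X\in\mathfrak g$ satisfy $[Y,X]\ne0$. Let $d\ge1$ be maximal with $Z=(\operatorname{ad}Y)^dX\ne0$. We claim that $Z\in\mathfrak h$. For real $r$,
$$h_t:=\exp(tY)\exp(r\,d!\,t^{-d}X)\exp(-tY)\longrightarrow\exp(rZ)\qquad(t\to\infty).$$
For $\varphi\in C(S)$, the function $\psi=R_s\varphi$ is fixed by all $R_{\exp tY}$. Therefore
$$\|R_{h_t}\psi-\psi\|=\|R_{\exp(r\,d!\,t^{-d}X)}\psi-\psi\|\to0.$$
Evaluating at $1$ gives $\exp(rZ)s=s$, which proves the claim.

Choose a non-zero $Y\in\mathfrak h$ as deep as possible in the lower central series of $\mathfrak n$. By the claim, $Y$ lies in the centre $\mathfrak z$ of $\mathfrak n$. For any $Y\in\mathfrak h\cap\mathfrak z$ we have $(\operatorname{ad}Y)^2=0$, so the claim gives $[Y,\mathfrak g]\subset\mathfrak h\cap\mathfrak z$. Thus $\exp(\mathfrak h\cap\mathfrak z)$ is a non-trivial member of $\mathcal V$ fixing $s$.

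For arbitrary $s\in S$, let $V$ be the largest member of $\mathcal V$ fixing $s$. By complete reducibility, $G/V$ satisfies the hypotheses of the proposition. If $q_V(s)\notin G/V$, then $q_V(s)$ is fixed by $W/V$ for some strictly larger $W\in\mathcal V$. By the injectivity in Lemma 6.1, $W$ fixes $s$, a contradiction. So $s\in Ge_V$.

It remains to show that $e_V$ exists for every $V\in\mathcal V$. Choose $W\subset V$ in $\mathcal V$ of maximal dimension such that $e_W$ exists, and suppose $W\ne V$. Let $s\in\overline V$ be a cluster point of $v_ie_W$, where $v_i\in V$ tends to infinity modulo $W$. Then $W$ fixes $s$ and $s\notin Ge_W$, so $s\in Ge_{W'}$ for some $W'\supsetneq W$ in $\mathcal V$. Since $q_V(s)=1$, the idempotent $q_V(e_{W'})$ is invertible and so equals $1$. Hence $W'\subset V$, contradicting the choice of $W$. ∎

*Proof of Theorem B.* Suppose that $G/C=N\rtimes K$ satisfies 1–3. The group $N\rtimes K_0$ is amenable. By Proposition 7.3, its compactification is a finite union of groups, so it satisfies (a)–(c). Theorem A, together with Lemmas 2.3 and 7.1, gives a diagonal for $G$.

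Conversely, suppose that there is a diagonal for $G$. By Theorem A and Lemma 3.1 with $U=\{1\}$, every discrete quotient of $G$ is finite. The hypothesis on $G/G_0$ then makes $G$ almost connected.

We use the standard structure theory of such groups [Ho, MZ]. There is a compact normal subgroup $C$ such that $G/C$ is a Lie group with finitely many components and no non-trivial compact normal subgroup. Replace $G$ by $G/C$.

Let $N$ be the nilradical of $G_0$. Its maximal compact subgroup is normal in $G$, hence trivial, so $N$ is simply connected. The group $G_0/N$ is amenable and has reductive Lie algebra. It is therefore the product of some $\mathbb R^k$ and a compact group. By Lemmas 2.3 and 7.2, $k=0$.

Thus $G/N$ is compact. A maximal compact subgroup $K$ of $G$ maps onto $G/N$ [Ho, Chapter XV] and meets $N$ trivially. So $G=N\rtimes K$, which is 1.

Suppose that $K_0$ fixes a non-zero $X\in\mathfrak n$. Choose $j$ with $X\in\mathfrak n^j\setminus\mathfrak n^{j+1}$ in the lower central series. Then $X$ generates a closed central copy of $\mathbb R$ in $G_0/\exp\mathfrak n^{j+1}$, contrary to Lemma 7.2. This proves 2.

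By Proposition 7.3, the $K_0$-invariant ideals of any fixed dimension give an antichain in $E(G_0)$. This antichain is finite by Lemma 2.3 and Proposition 4.1, which proves 3. ∎
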